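\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\aut}{\mathrm{aut}_1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\St}{\mathbb S}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\head}[1]{\vspace{5mm}\noindent{\bf #1}}
\newcommand{\stat}[1]{\vspace{3mm}\noindent{\bf #1}}
\newcommand{\step}[1]{\vspace{3mm}\underline{#1}}

\title{Self-equivalences and the weight one part of loop homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed connected manifold of dimension $N$. For $M$ simply connected and oriented, F\'elix and Thomas identified $\pi_n(\Omega\,\aut M)\otimes\Q$ with the weight one summand of the Chas--Sullivan loop homology. We extend this isomorphism to every $M$, and show that $\Q$ may be replaced by $\Z[1/(n+N)!]$. When $N\geq5$ and $n\geq1$, each of these primes has to be inverted. Over $\Z$, the kernel and cokernel are killed by an integer which depends only on $n+N$. If the universal cover of $M$ is $r$-connected, there is a $p$-local isomorphism with the weight one part of the string topology spectrum in the optimal range $n+N<pr$. We also determine the simply connected manifolds whose rational loop homology is generated by constant loops and loops of self-equivalences.
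\end{abstract}

\vspace{5mm}\noindent{\bf AMS Classification}: 55P35, 55P50, 55P10, 55P60.

\vspace{2mm}\noindent{\bf Key words}: Free loop space, loop homology, self-equivalences, power maps, Hodge decomposition, localization.

\head{1. Introduction.} Let $M$ be a closed connected smooth manifold of dimension $N$. It need be neither simply connected nor orientable. We write $\aut M$ for the monoid of self-maps homotopic to the identity, $M^{S^1}$ for the free loop space, and $M_0^{S^1}$ for its component of contractible loops. A loop of self-maps traces a loop through each point:
$$
\Phi:M\times\Omega\,\aut M\to M^{S^1},\qquad \Phi(x,\gamma)(t)=\gamma(t)(x).
$$
Let $K$ be the union of those components of $\Omega\,\aut M$ which trace contractible loops. Then
$$
\pi_n(K)=\pi_{n+1}(\aut M)\quad(n\geq1),\qquad \pi_0(K)=\ker\big(\pi_1(\aut M)\to\pi_1(M)\big).
$$
All these groups are abelian, and $K=\Omega\,\aut M$ if $M$ is simply connected.

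For a commutative ring $R$, let $R^w$ be the orientation system of $M$, pulled back to $M_0^{S^1}$. We put
$$
\HH_n(R)=H_{n+N}(M_0^{S^1};R^w),\qquad \St_n=\pi_n\big((M_0^{S^1})^{-TM}\big).
$$
The first is the loop homology of Chas and Sullivan, \cite{CS}, and the second is its stable homotopy refinement, due to Cohen and Jones, \cite{CJ1}. Together with the fundamental class, $\Phi$ defines ring homomorphisms $\Psi:H_*(K;R)\to\HH_*(R)$ and $\Psi^s:\pi_*^s(K_+)\to\St_*$. Composing them with the Hurewicz maps we obtain, for $n\geq1$,
$$
\Phi_1:\pi_n(K)\otimes R\to\HH_n(R),\qquad \Phi_1^s:\pi_n(K)\otimes R\to\St_n\otimes R .
$$
For $n=0$ the Hurewicz map is not additive, and we use instead
$$
\Phi_1(a)=\log\Psi(a)=\sum_{i\geq1}(-1)^{i-1}(\Psi(a)-1)^i/i,\qquad \Phi_1^s(a)=\log\Psi^s(a).
$$
Under the hypotheses of theorems 1 and 2 these sums are finite and their denominators are invertible.

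For $k\geq0$, running $k$ times through a loop defines a self-map $\varphi_k$ of $M_0^{S^1}$ over $M$. It induces an operator $\psi_k$ on $\HH_n(R)$ and on $\St_n$. A class $y$ has {\it weight} $l$ if $\psi_ky=k^ly$ for all $k\geq0$, where $0^0=1$. The subgroups of classes of weight $l$ are written $\HH_n^{(l)}(R)$ and $\St_n^{(l)}$. For simply connected $M$ in characteristic zero they are the summands of the Hodge decomposition, \cite{BFG}.

F\'elix and Thomas, \cite{FT}-theorem 2, proved that $\Phi_1$ is an isomorphism onto $\HH_n^{(1)}(R)$ when $M$ is simply connected and oriented and $R$ is a field of characteristic zero. Menichi, \cite{Me}, observed that the multiplicativity of $\Psi$ needs neither simple connectivity nor field coefficients, and proved that $\Psi$ respects the BV structures. Cohen and Jones, \cite{CJ2}, lifted $\Psi$ to ring spectra. The isomorphism was related to Sullivan's derivation model in \cite{KNWY}, and Naito, \cite{Na}, noted that for $n\geq1$ the image of $\Phi_1$ has weight one for any oriented $M$. As far as we know, the isomorphism itself has remained confined to simply connected manifolds and characteristic zero. We remove both restrictions.

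\stat{Theorem 1.} {\sl Let $M$ be any closed connected $N$-manifold, let $n\geq0$, and let $R$ be a subring of $\Q$ in which $(n+N)!$ is invertible. Then $\HH_n(R)=\bigoplus_{l=0}^{n+N}\HH_n^{(l)}(R)$, and
$$
\Phi_1:\pi_n(K)\otimes R\to\HH_n^{(1)}(R)
$$
is an isomorphism.}

\vspace{3mm}
The same therefore holds, in all degrees, over any field of characteristic zero. For a field $\Bbbk$ of characteristic $p>n+N$ and $n\geq1$, the universal coefficient theorem turns theorem 1 into an exact sequence
$$
0\to\pi_n(K)\otimes\Bbbk\to\HH_n^{(1)}(\Bbbk)\to\mathrm{Tor}(\pi_{n-1}(K),\Bbbk)\to0 .
$$

Theorem 1 comes from the case $r=1$ of the following result, where the hypothesis on the universal cover is empty.

\stat{Theorem 2.} {\sl Suppose that the universal cover of $M$ is $r$-connected, $r\geq1$. Let $p$ be a prime and $n\geq0$.

{\rm(i)} If $n+N<pr$, then $\Phi_1^s$ is an isomorphism of $\pi_n(K)\otimes\Zp$ onto $\St_n^{(1)}\otimes\Zp$, which is a direct summand of $\St_n\otimes\Zp$.

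{\rm(ii)} If $n+N<\min(pr,\,r+2p-3)$, then $\Phi_1$ is an isomorphism of $\pi_n(K)\otimes\Zp$ onto $\HH_n^{(1)}(\Zp)$.}

\vspace{3mm}
Both statements fail in every degree outside these ranges, already for simply connected manifolds.

\stat{Theorem 3.} {\sl Let $r\geq1$, $N\geq4r+1$, $n\geq1$, and let $p$ be a prime.

{\rm(i)} If $n+N\geq pr$, there is an $r$-connected closed $N$-manifold for which, with coefficients $\Zp$, neither $\Phi_1^s$ nor $\Phi_1$ maps onto the classes of weight one in degree $n$.

{\rm(ii)} If $r+2p-3\leq n+N<pr$, there is one for which $\Phi_1$ is not injective on $\pi_n(K)\otimes\Zp$.}

\vspace{3mm}
In particular, for $N\geq5$, $n\geq1$ and $R\subset\Q$, the map $\Phi_1$ is an isomorphism onto $\HH_n^{(1)}(R)$ for all closed $N$-manifolds {\it if and only if} $(n+N)!$ is invertible in $R$. The failure at the small primes is nevertheless bounded independently of $M$.

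\stat{Theorem 4.} {\sl For each $m$ there is an integer $c_m\geq1$, with no prime factor larger than $m$, which kills the kernel and the cokernel of $\Phi_1:\pi_n(K)\to\HH_n^{(1)}(\Z)$ for all closed connected $N$-manifolds and all $n\geq1$ with $n+N\leq m$.}

\vspace{3mm}
Finally, F\'elix and Thomas asked whether $\Phi$ is onto in homology, and Menichi, \cite{Me}, pointed out that it is not for even spheres. In characteristic zero the complete answer is the following.

\stat{Theorem 5.} {\sl Let $M$ be simply connected. The map $\Phi$ is onto in rational homology if and only if $M$ has the rational homotopy type of a product of odd spheres.}

\vspace{3mm}
Sullivan models are not available in the generality of theorems 1--4. We use instead the description of string topology by spectra of sections, \cite{CJ2}, and the Eulerian idempotents of \cite{GS} and \cite{Pa}. The main point is a Freudenthal theorem for loop spaces, the proposition of section 2. It is close in spirit to Anick's local form of the Milnor--Moore theorem, \cite{An}. Theorem 4 is modelled on a theorem of Beilinson on infinite loop spaces, \cite{Be}-1.1(c), where the use of a truncated logarithm is also suggested.

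\vspace{3mm}
The sections which follow are:

\noindent 2. Proof of theorems 1 and 2.

\noindent 3. Proof of theorem 3.

\noindent 4. Proof of theorem 4.

\noindent 5. Proof of theorem 5.

\noindent 6. Examples and further comments.

\head{2. Proof of theorems 1 and 2.} There are four steps. We fix $r$ as in theorem 2.

\step{First step.} We express everything in terms of sections. For $x\in M$ let $Z_x$ be the universal cover of $M$ based at $x$, and let $G_x=\Omega Z_x$, which is $(r-1)$-connected. These spaces form fibrations $Z$ and $G$ over $M$, each with a preferred section. The total space of $G$ is $M_0^{S^1}$, and its space of sections $\Gamma(G)$ is $K$. The functors $\Si$, $\wedge$ and $Q=\Omega^\infty\Si$ will be applied fibrewise, and $\Gamma$ also denotes the spectrum of sections of a parametrized spectrum.

For every fibration $E\to M$, Poincar\'e duality provides an equivalence $\Gamma(\Si E_+)\simeq E^{-TM}$, natural in $E$; see \cite{MS} and \cite{CJ2}-\S1. Hence
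$$
\St_n=\pi_n\Gamma(\Si G_+),\qquad \HH_n(R)=\pi_n\Gamma(HR\wedge G_+),
$$
and the loop product is induced by the multiplication of the fibres. By naturality, $\psi_k$ is induced by the power maps of the fibres. We regard $\Si G$ as the summand of $\Si G_+$ on which $\psi_0$ vanishes. Naturality with respect to $\Phi:M\times K\to M_0^{S^1}$ shows that the stabilization map $h:G\to QG$ induces $\Phi_1^s$ on $\pi_n\Gamma$ for $n\geq1$, and induces $a\mapsto\Psi^s(a)-1$ for $n=0$.

Since $M$ is a finite complex of dimension $N$, the functor $\Gamma$ commutes with sequential colimits of spectra, and obstruction theory gives two further facts.

\vspace{2mm}
(A) If the fibres of a parametrized spectrum have no homotopy below degree $c$, its spectrum of sections has none below degree $c-N$.

(B) Consider a map of fibrations with sections and connected fibres. If it is an isomorphism on $\pi_j$ of the fibres for $j\leq m$, then it is a bijection on $\pi_n\Gamma$ for $n+N\leq m$.

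\vspace{2mm}
For (B), compare both fibrations with their common fibrewise $m$-th Postnikov section. The comparison maps are $(m+1)$-connected on fibres, hence $(m+1-N)$-connected on sections.

\step{Second step.} We construct the weight decomposition. Let $A$ be an abelian group with endomorphisms $\psi_k$, $k\geq0$, such that $\psi_1=1$ and $\psi_k\psi_{k'}=\psi_{kk'}$. Put
$$
J_i=\sum_{k=0}^i(-1)^{i-k}\binom ik\psi_k,\qquad\mbox{so that}\qquad \psi_k=\sum_{i\geq0}\binom kiJ_i .
$$
We call $A$ {\it polynomial of degree $\leq q$} if $J_i=0$ for $i>q$. In that case $A^{(1)}$ is the common kernel of $J_0,J_2,\dots,J_q$, so that its formation commutes with localization and flat extension of scalars.

\stat{Lemma 1.} {\sl If $A$ is a $\Z[1/q!]$-module, polynomial of degree $\leq q$, then $A=\bigoplus_{l=0}^qA^{(l)}$. The projection on $A^{(1)}$ is $\sum_{i=1}^q(-1)^{i-1}J_i/i$.}

\stat{Proof.} Expanding the binomial coefficients gives $\psi_k=\sum_{l=0}^qk^le_l$, where $e_1$ is the stated operator. The Vandermonde matrix $(k^l)_{0\leq k,l\leq q}$ is invertible over $\Z[1/q!]$, so we may compare coefficients in polynomial identities of degree $\leq q$ in each variable. From $\psi_k\psi_{k'}=\psi_{kk'}$ and $\psi_1=1$ we find that the $e_l$ are orthogonal idempotents with sum $1$. The image of $e_l$ has weight $l$, and the same comparison shows that $e_l$ fixes every class of weight $l$. \hfill$\square$

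\stat{Lemma 2.} {\sl The groups $\St_n$ and $\HH_n(R)$ are polynomial of degree $\leq(n+N)/r$. For any $r$-connected pointed space $X$, the groups $\pi_j^s(\Omega X)$ and $H_j(\Omega X)$ are polynomial of degree $\leq j/r$.}

\stat{Proof.} Let $\Delta:G\to G^i$ and $\mu:G^i\to G$ be the fibrewise diagonal and multiplication. Expanding the smash power, we see that
$$
J_i=\mu\circ(1-\psi_0)^{\wedge i}\circ\Delta
$$
as a self-map of $\Si G_+$. Thus $J_i$ factors through $\Si G^{\wedge i}$, whose fibres have no homotopy below degree $ir$. Now apply (A), after smashing with $HR$ in the case of homology. For the second assertion replace $M$ by a point. \hfill$\square$

\vspace{3mm}
We also need the action of $\psi_k$ on products. Let $x_1,\dots,x_l\in\pi_{>0}(\Omega X)$, viewed in the Pontryagin ring $\pi_*^s(\Omega X_+)$ or $H_*(\Omega X)$. These classes are primitive and the diagonal is multiplicative, so
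\begin{equation}\label{word}
\psi_k(x_1\cdots x_l)=\sum_{f:\{1,\dots,l\}\to\{1,\dots,k\}}\pm\,x_{f^{-1}(1)}\cdots x_{f^{-1}(k)} .
\end{equation}
Here $x_S$ is the ordered product of the $x_i$ with $i\in S$, and $\pm$ is the Koszul sign. The operator $J_k$ is given by the same sum, restricted to surjections $f$. In particular homotopy classes have weight one, and a symmetrized product of $l$ of them has weight $l$.

From now on $p$ is fixed, and we put $e=\sum_{i=1}^{p-1}(-1)^{i-1}J_i/i$.

\step{Third step.} We treat a single fibre.

\stat{Proposition.} {\sl Let $X$ be an $r$-connected pointed space, $r\geq1$. For $j<pr$, stabilization is an isomorphism
$$
h:\pi_j(\Omega X)\otimes\Zp\longrightarrow\pi_j^s(\Omega X)^{(1)}\otimes\Zp .
$$}

\noindent{\bf Proof.} All groups are localized at $p$. Suppose first that $X$ is a finite wedge of $(r+1)$-spheres. Let $T\subset\pi_*^s(\Omega X_+)$ be the subalgebra generated by the adjoints of these spheres. By James's splitting, $T$ is a tensor algebra which maps isomorphically onto $H_*(\Omega X)$, and $\pi_*^s(\Omega X_+)=\pi_*^s\otimes T$. The $\psi_k$ are $\pi_*^s$-linear, and they preserve $T$ by (\ref{word}). By lemmas 1 and 2, the weight one part in degrees $<pr$ is therefore $\pi_*^s\otimes P$, where $P=T^{(1)}$. The Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems, \cite{MM}, together with (\ref{word}), identify $P\otimes\Q$ with $\pi_*(\Omega X)\otimes\Q$, the free graded Lie algebra on the generators.

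If $p=2$, then $j<2r$, the target of $h$ is $\pi_{j+1}^s(X)$, and the assertion is Freudenthal's theorem.

Let $p$ be odd. Hilton's theorem, \cite{Hi}, decomposes $\Omega X$ as a product of loop spaces of spheres, by means of loop maps. For $d$ odd, Serre's $p$-local equivalence $S^d\times\Omega S^{2d+1}\simeq\Omega S^{d+1}$, \cite{Se}, is given on the second factor by a loop map. Combining the two, we obtain classes $x_\alpha\in\pi_{d_\alpha}(\Omega X)$, with $d_\alpha\geq r$, and maps $f_\alpha:Y_\alpha\to\Omega X$ whose product is a $p$-local equivalence. Here:

\vspace{2mm}
$\bullet$ if $d_\alpha$ is odd, $Y_\alpha=S^{d_\alpha}$ and $f_\alpha=x_\alpha$;

$\bullet$ if $d_\alpha$ is even, $Y_\alpha=\Omega S^{d_\alpha+1}$ and $f_\alpha$ is the loop map extending $x_\alpha$.

\vspace{2mm}
The homology classes of the $x_\alpha$ are part of a basis of $T$, by the K\"unneth formula, and they span $P\otimes\Q$. So they are a basis of $P$. It follows, by induction on the degree, that the stable classes $h(x_\alpha)$ are a $\pi_*^s$-basis of $\pi_*^s\otimes P$ in degrees $<pr$.

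Let $\beta\in\pi_j(Y_\alpha)$, and let $\beta^s\in\pi^s_{j-d_\alpha}$ be its stable class. In the even case, $\beta$ is regarded for this purpose as an element of $\pi_{j+1}(S^{d_\alpha+1})$. We claim that
$$
h(f_\alpha\beta)=h(x_\alpha)\cdot\beta^s .
$$
This is clear if $d=d_\alpha$ is odd. If $d$ is even, naturality reduces the claim to the sphere $S^{d+1}$, whose loop homology is $\Zp[x]$ with $x^l$ of weight $l$. Since $j<pd$ and $h(\beta)$ has weight one, $h(\beta)=h(x)\cdot c$ for some $c\in\pi^s_{j-d}$. The evaluation $\Si\Omega S^{d+1}\to\Si S^d$ sends $h(x)$ to $1$ and $h(\beta)$ to $\beta^s$. Hence $c=\beta^s$.

It remains to see that $\beta\mapsto\beta^s$ is bijective. By Serre's theorem on the double suspension, \cite{Se}, for odd $d$ the map $\pi_i(S^d)\to\pi^s_{i-d}$ is a $p$-local isomorphism when $i<p(d+1)-3$. This covers both cases, because $j<pr\leq pd_\alpha$ and $p\geq3$. The proposition is thus proved for finite wedges of $(r+1)$-spheres, and for arbitrary ones by passage to the colimit.

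Next let $X_\bullet$ be a simplicial object in $r$-connected pointed spaces, and suppose that the proposition holds for each $X_s$. We show that it holds for the realization $|X_\bullet|$. The functors $\Omega$ and $Q$ commute with the realization of simplicial connected spaces, \cite{Ma}-\S12. So \cite{BF}-theorem B.5 gives a map between the first quadrant spectral sequences
\begin{equation}\label{ss}
\pi_s\pi_t(\Omega X_\bullet)\Rightarrow\pi_{s+t}(\Omega|X_\bullet|)\qquad\mbox{and}\qquad
\pi_s\pi_t^s(\Omega X_\bullet)\Rightarrow\pi^s_{s+t}(\Omega|X_\bullet|),
\end{equation}
which commutes with the $\psi_k$. We invert $e$, which is an exact operation. It does not change the first spectral sequence. In degrees $<pr$ it replaces the stable homotopy groups by their weight one parts. We obtain an isomorphism on $E^2_{s,t}$ for all $t<pr$. By induction, on each later page the map is bijective for $s+t<pr$, and onto for $s+t=pr$ and $s\geq1$. Hence it is bijective on the abutments in degrees $<pr$.

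Two such realizations reach every $X$. First, $\Sigma^{r+1}Y$ is the realization of $\Sigma^{r+1}\mathrm{Sing}_\bullet Y$, a simplicial wedge of $(r+1)$-spheres. Second, an $r$-connected space $X$ is the realization of the standard resolution $(\Sigma^{r+1}\Omega^{r+1})^{\bullet+1}X$. Indeed, this resolution splits after applying $\Omega^{r+1}$, and on $r$-connected spaces $\Omega^{r+1}$ commutes with realization and detects equivalences. \hfill$\square$

\step{Fourth step.} Let $G'=\Omega(Z_{(p)})$ be the fibrewise localization of $G$, so that $\Si G'=(\Si G)_{(p)}$. M\o ller, \cite{Mo}, proved that, for a fibration with nilpotent fibre over a finite complex, the components of the space of sections are nilpotent and are localized by fibrewise localization. Applied to $Z$, this gives
$$
\pi_n\Gamma(G')=\pi_n(K)\otimes\Zp,\qquad n\geq0 .
$$

Let $F$ be the fibrewise telescope of the self-map $e$ of $\Si G'$. By lemmas 1 and 2,
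$$
\pi_j(F_x)=\pi_j^s(G'_x)^{(1)}\quad(j<pr),\qquad \pi_n\Gamma(F)=\St_n^{(1)}\otimes\Zp\quad(n+N<pr).
$$
In both cases the map induced by $\Si G'\to F$ is the projection $e$. The proposition says that $G'\to QG'\to\Omega^\infty F$ is an isomorphism on $\pi_j$ of the fibres for $j<pr$. By (B),
$$
e\circ h:\pi_n(K)\otimes\Zp\longrightarrow\St_n^{(1)}\otimes\Zp
$$
is a bijection for $n+N<pr$.

If $n\geq1$, then $\varphi_k$ acts on $\pi_n\Gamma(G')$ as multiplication by $k$. The image of $h$ then has weight one, and $e\circ h=\Phi_1^s$.

If $n=0$, let $[a]$ be the image of $a\in\pi_0\Gamma(G')$ in the ring $\St_0\otimes\Zp$. We have $\psi_k[a]=[a]^k$, so $J_i[a]=([a]-1)^i$, and
$$
e\circ h(a)=\sum_{i=1}^{p-1}(-1)^{i-1}([a]-1)^i/i .
$$
The elements $[a]-1$ commute with each other. A product of $i$ of them factors through $\pi_0\Gamma(\Si G'^{\wedge i})$, which vanishes for $ir>N$, and in particular for $i\geq p$. The sum is therefore $\log[a]$, and it is additive in $a$. This proves theorem 2(i).

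The fibre of $S^0_{(p)}\to H\Zp$ has no homotopy below degree $2p-3$, \cite{Se}. By (A), the map $\pi_n\Gamma(\Si G)\otimes\Zp\to\pi_n\Gamma(H\Zp\wedge G)$ is an isomorphism for $n+N<r+2p-3$. It commutes with the $\psi_k$, and its source and target contain all the classes of weight one. This proves theorem 2(ii).

For theorem 1 take $r=1$. The decomposition is given by lemmas 1 and 2. Theorem 2(ii) shows that $\Phi_1$ is an isomorphism at every prime $p>n+N$, because $p\leq2p-2$. It is therefore an isomorphism over $\Z[1/(n+N)!]$, and over $R$. \hfill$\square$

\head{3. Proof of theorem 3.} Put $m=n+N$, so that $m\geq4r+2$.

\step{First step.} We reduce the problem to a suspension. Let $W$ be a finite wedge of spheres of dimensions between $r$ and $2r$, together with at most one Moore space $S^r\cup_pe^{r+1}$. Put $Y=\Sigma W$. Since $S^1\cup_pe^2$ embeds in $\mathbb R^4$ and $N\geq\max(r+4,2r+2)$, the space $Y$ has the homotopy type of a polyhedron in $\mathbb R^N$ of dimension $\leq2r+1$. Let $U$ be a smooth regular neighbourhood of it, and let
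$$
M=\partial(U\times[0,1]).
$$
This is a stably parallelizable closed $N$-manifold, and $Y$ is a homotopy retract of it. By general position, $M\to U\times[0,1]$ is $(N-2r-1)$-connected. As $N-2r-1\geq r+1$, the manifold $M$ is $r$-connected. A stable framing identifies $\St_{j-N}$ with $\pi_j^s(M^{S^1}_+)$. Thus $\pi_j^s(Y^{S^1}_+)$ is a direct summand of $\St_{j-N}$, compatibly with the $\psi_k$, and likewise in homology.

Each class $\Phi_1(a)$, $a\in\pi_n(K)$, is the image of the fundamental class under a map
$$
(M\times S^n,M\times *)\to(M^{S^1},M),
$$
where $M\subset M^{S^1}$ denotes the constant loops. Since $n\geq1$, all products vanish in $H^*(M\times S^n,M\times *)$. To prove (i), it therefore suffices to find a class $y\in\pi_m^s(Y_+^{S^1})$ of weight one, and a product $\lambda$ of at least two classes of $H^*(Y^{S^1},Y;\F_p)$, such that $\langle\lambda,y\rangle\neq0$.

\step{Second step.} We construct the classes which will be needed. With coefficients in a field, $T=H_*(\Omega Y)$ is the tensor algebra on $\tilde H_*(W)$. Let $\iota:\Omega Y\to Y^{S^1}$ be the inclusion. The free loop fibration over the suspension $Y$ has the Wang sequence
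\begin{equation}\label{wang}
H_{i+1}(Y^{S^1})\longrightarrow(\tilde H_*(W)\otimes T)_i\stackrel{\rm ad}\longrightarrow T_i\stackrel{\iota}\longrightarrow H_i(Y^{S^1}).
\end{equation}
Here ad is the adjoint action of the Hopf algebra $T$. Its image lies in the span of the graded commutators, and on spherical classes it is the commutator itself. Call {\it trace} a linear form on $T_i$, $i>0$, which kills graded commutators. By (\ref{wang}), every trace extends to a cohomology class of $Y^{S^1}$. After subtracting a class pulled back from $Y$, we may take the extension in $H^i(Y^{S^1},Y)$.

Note also that $\iota(ab)=(-1)^{|a||b|}\iota(ba)$ in stable homotopy, since the two concatenations of a pair of loops are freely homotopic.

The bottom cells of the summands of $W$ give classes in $\pi_*(\Omega Y)$, which we call {\it letters}. Given $d\geq r$, write $d=br+d_0$ with $r\leq d_0<2r$. Put into $W$ two spheres with letters $u$ and $z$, of degrees $r$ and $d_0$, and form the iterated Samelson product
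$$
x=[u,[u,\dots[u,z]\dots]]\in\pi_d(\Omega Y),
$$
in which $u$ occurs $b$ times. Its image in $T$ contains the word $u^bz$ with coefficient $\pm1$. If $v$ is a third letter, the word $vu^bz$ has no cyclic symmetry. So there is a trace $\lambda_{vx}$, supported on the rotations of this word, with $\lambda_{vx}(vx)=1$.

\step{Third step.} We distinguish three cases.

First case: $m\geq pr$ and $p$ is odd. Take $x$ of degree $m-(p-1)r$, and further letters $v_1,\dots,v_{p-1}$ of degree $r$. The letter $v_1$ comes from the Moore space and the others from spheres. For $\sigma$ in the symmetric group $\Sigma_p$, let $w_\sigma\in\pi_m^s(\Omega Y_+)$ be the product of $v_1,\dots,v_{p-1},x$ in the order $\sigma$, multiplied by the Koszul sign. Let $A$ be the group generated by the $\iota(w_\sigma)$. It is an $\F_p$-vector space, because $pv_1=0$.

By (\ref{word}), $\psi_kw_\sigma$ is a sum of $k^p$ terms of the form $w_{\sigma'}$, so $A$ is stable under the $\psi_k$. Moreover $J_iw_\sigma=0$ for $i>p$, and $J_pw_\sigma=\sum_{\sigma'\in\Sigma_p}w_{\sigma'}$. The $p$ rotations of a product have the same image under $\iota$, so $\iota$ kills this last sum. Hence $A$ is polynomial of degree $\leq p-1$, and $A=\bigoplus_{l=0}^{p-1}A^{(l)}$ by lemma 1.

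Let $\lambda_i$ be the trace which gives the coefficient of the one-letter word $v_i$, and put
$$
\lambda=\lambda_1\cdots\lambda_{p-2}\,\lambda_{v_{p-1}x}.
$$
The iterated diagonal of $w_\sigma$ distributes its $p$ primitive factors among $p-1$ places. Only one distribution contributes to $\langle\lambda,\iota w_\sigma\rangle$: the one with $v_i$ alone in the $i$-th place for $i\leq p-2$. Since $\lambda_{v_{p-1}x}$ is a trace, the result is $\pm1$ and does not depend on $\sigma$. Consequently $\lambda\neq0$ on $A$, and
$$
\langle\lambda,\psi_ky\rangle=k^p\langle\lambda,y\rangle=k\langle\lambda,y\rangle,\qquad y\in A .
$$
The functions $k\mapsto k^l$, $0\leq l\leq p-1$, are distinct on $\F_p$. So $\lambda$ vanishes on $A^{(l)}$ for $l\neq1$, and it is nonzero on some $y\in A^{(1)}$.

Second case: $p=2$. Take $x$ of degree $m-3r$, let $v$ be the letter of the Moore space, and put $y=\iota(v^3x)$. Then $2y=0$. Each of the $k^4$ terms of $\psi_ky$ is $\pm\iota(v^ixv^{3-i})=y$, so $\psi_ky=k^4y=ky$. The coefficient of $v^2$ is a trace $\lambda'$ modulo $2$, and $\langle\lambda'\lambda_{vx},y\rangle=\binom32\neq0$. This completes the proof of (i).

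Last case: $r+2p-3\leq m<pr$. Here $p$ is odd. Put $j=m-(2p-3)\geq r$. We first choose a wedge of spheres $W$ such that $H_j(Y^{S^1};\Q)^{(1)}\neq0$. If $j\leq2r$, take a letter $z$ of degree $j$ and the class $\iota(z)$. Otherwise take $x$ of degree $j-r-1$ and a further letter $v$ of degree $r$. By the Jacobi identity,
$$
[v,x]+[u,a]+[z,a']=0
$$
for some Lie elements $a,a'$. Then $v\otimes x+u\otimes a+z\otimes a'$ is a nonzero element of weight one in the kernel of ad. The sequence (\ref{wang}) is compatible with the power maps, so this element lifts to a class of weight one in $H_j(Y^{S^1};\Q)$.

Now we use the stable splitting, \cite{Co},
$$
\Si Y^{S^1}\simeq\bigvee_{l\geq1}\Si\big(S^1_+\wedge_{C_l}W^{\wedge l}\big),
$$
where $C_l$ is the cyclic group of order $l$. The summands with $l\geq p$ have no homotopy below degree $pr$. For $l<p$, the transfer makes the $l$-th summand a $p$-local retract of $\Si S^1_+\wedge W^{\wedge l}$, and hence a wedge of $p$-local spheres. Thus $H_j(Y^{S^1};\Zp)$ is free and consists of stably spherical classes.

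Choose a class of weight one in this group which is not divisible by $p$. Lift it to stable homotopy and apply $e$. We get a stable class $\xi$ of weight one, whose projection on some sphere $S^j$ of the wedge has degree prime to $p$. Let $\alpha_1\in\pi^s_{2p-3}$ be an element of order $p$. The class $\xi\cdot\alpha_1$ is nonzero, has degree $m$ and weight one, and vanishes in homology. By theorem 2(i) it is $\Phi_1^s(a)$ for some $a\neq0$, and $\Phi_1(a)=0$. \hfill$\square$

\head{4. Proof of theorem 4.} Fix $m$, take $r=1$, and put
$$
\tau=m!\sum_{i=1}^m(-1)^{i-1}J_i/i .
$$
This is an integral combination of the $\psi_k$, and it multiplies classes of weight one by $m!$. We call a family of homomorphisms commuting with the $\psi_k$ {\it uniform} if all their kernels and cokernels are killed by $(c\tau)^a$, for positive integers $c$ and $a$ depending only on $m$. The modules killed by some $(c\tau)^a$ form a Serre class. So the five lemma and the comparison of spectral sequences apply to uniform families, provided the number of steps is bounded in terms of $m$.

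\stat{Lemma 3.} {\sl The Hurewicz maps $\pi_j(\Omega X)\to H_j(\Omega X;\Z)$, for $X$ simply connected and $1\leq j\leq m$, form a uniform family.}

\stat{Proof.} Let $X$ be a wedge of $2$-spheres. The Hurewicz map is rationally injective, so its kernel is torsion. By Hilton's theorem, the torsion subgroup of $\pi_j(\Omega X)$ is a sum of copies of the finite torsion subgroups of $\pi_{j+1}(S^d)$, $2\leq d\leq m+1$. Its exponent is thus bounded in terms of $m$.

If $y\in H_j(\Omega X;\Z)$, then $\tau y$ has weight one, and so it is rationally a Lie element of the tensor algebra. By the Dynkin--Specht--Wever formula, $j\tau y$ is an integral combination of iterated commutators of generators. These are, up to sign, Hurewicz images of Samelson products. Hence $m!\tau$ kills the cokernel.

The general case follows from the two realizations used in the proof of the proposition, with homology in place of stable homotopy in (\ref{ss}). In total degree $\leq m$, the numbers of pages and of filtration quotients involved are bounded in terms of $m$. \hfill$\square$

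\vspace{3mm}
Let $M^i$ be the $i$-skeleton of a triangulation of $M$, and let $\Gamma_i$ denote sections over $M^i$. For $n\geq1$ and $i\geq1$ there is an exact sequence of abelian groups
$$
\pi_{n+1}\Gamma_{i-1}(G)\to\prod\pi_{n+i}(G_x)\to\pi_n\Gamma_i(G)\to\pi_n\Gamma_{i-1}(G)\to\prod\pi_{n+i-1}(G_x),
$$
where the products run over the $i$-cells. The Hurewicz map sends it to the corresponding sequence for $H\Z\wedge G$. By lemma 3, the five lemma and induction on $i$, the maps $\pi_n\Gamma_i(G)\to\pi_n\Gamma_i(H\Z\wedge G)$, for $n\geq1$ and $n+i\leq m$, form a uniform family.

Take $i=N$. On $\pi_n(K)$ and on $\HH_n^{(1)}(\Z)$ the operator $\tau$ is multiplication by $m!$. So the integer $(c\,m!)^a$ kills the kernel and the cokernel in theorem 4. By theorem 1 these groups have no $p$-torsion for $p>m$, and we may delete all such prime factors from this integer. \hfill$\square$

\head{5. Proof of theorem 5.} Coefficients are rational, and here $K=\Omega\,\aut M$. Let $ev:\aut M\to M$ be evaluation at a base point.

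Suppose that $M$ is rationally a product of odd spheres. Then $M_\Q$ is an H-space, and $\mathrm{Map}(M,M_\Q)\to M_\Q$ has a section through the rationalization map. By \cite{Mo}, $ev$ is onto on rational homotopy groups. By the Milnor--Moore theorem, $H_*(K)\to H_*(\Omega M)$ is then onto. Now $\Phi$ is a map of fibrations over $M$, which is onto on the $E^2$-terms of the Serre spectral sequences. The spectral sequence of the product $M\times K$ degenerates. So $\Phi$ is onto on $E^\infty$, and hence in homology.

Conversely, suppose that $\Phi^*$ is injective in cohomology. Write $M_\Q\simeq S\times M'$, where $S$ is a product of as many rational odd spheres as possible. Assume that $M'$ is not contractible, and let $w\in H^t(M')$ be a nonzero class of least positive degree. Thus $t\geq2$.

Pulling $w$ back along the evaluation $S^1\times M^{S^1}\to M$ and integrating over $S^1$ gives a class $\bar w\in H^{t-1}(M^{S^1})$. Its restriction to $\Omega M$ is the cohomology suspension of $w$, which is nonzero. Let $\omega$ be a top class of $S$. The product $\omega\bar w$ is nonzero in $H^*(S^{S^1})\otimes H^*(M'^{S^1})$. Therefore
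$$
\omega\cdot\Phi^*\bar w\neq0\quad\mbox{in}\quad H^*(S)\otimes H^*(M')\otimes H^*(K).
$$
The class $\omega$ annihilates $H^{>0}(S)$, and $H^i(M')=0$ for $0<i<t$. So the component of $\Phi^*\bar w$ in $H^{t-1}(K)$ is nonzero.

This component is the pull-back of the cohomology suspension of $w$ under $\Omega ev$. As $\Omega M$ is connected, it is already nonzero on the identity component of $K$, where it is primitive. The homology algebra of that component is generated by spherical classes, so our class is nonzero on one of them. In other words, $w$ is nonzero on the image under $ev$ of some element of $\pi_t(\aut M)$. We take the adjoint of this element, restrict to $M'$ and project to $M'$. The result is a map
$$
g:S^t\times M'\to M',\qquad g|_{M'}\simeq\mathrm{id},\qquad g^*w=1\otimes w+s\otimes1,\quad s\neq0 .
$$

We conclude with the splitting argument of Oprea, \cite{Op}. If $t$ were even, the formula $g^*(w^k)=1\otimes w^k+k\,s\otimes w^{k-1}$ would show that no power of $w$ vanishes, which is impossible. So $t$ is odd. Let $M''$ be the fibre of $w:M'\to K(\Q,t)=S^t_\Q$. The restriction of $g$ to $S^t\times M''$ is an isomorphism on rational homotopy groups. This splits off one more odd sphere, contrary to the choice of $S$. \hfill$\square$

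\head{6. Examples and further comments.}

\stat{Remark 1.} For $n\geq1$, the proofs of theorems 1, 2 and 4 use only that the base is a finite complex of dimension $N$ and that the $Z_x$ are pointed $r$-connected spaces. The manifold structure serves to interpret $\Gamma(\Si G_+)$. The same statements therefore hold for the components of $\mathrm{Map}(X,B)$, with $X$ a finite complex, and for gauge groups, if the targets are defined as groups of sections.

\stat{Remark 2.} Beilinson, \cite{Be}-1.1(c), proved that for connected infinite loop spaces the kernel and cokernel of the Hurewicz map $\pi_j\to\mathrm{Prim}\,H_j$ are killed by an integer depending only on $j$. He asked whether this holds for connected H-spaces. Lemma 3 shows that it does. For a loop space, primitive classes have weight one, so $\tau$ acts on them as $m!$. A connected H-space $X$ is a retract of $\Omega\Sigma X$, and the assertion passes to retracts.

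\stat{Remark 3.} By theorem 5, $\Phi$ is not onto in rational homology for $M=\mathbb CP^k$, $k\geq1$, although this is asserted in the preprint version of \cite{FT}. One sees it directly: the free loop space has a rational class of degree one, whereas $\pi_2(\aut\mathbb CP^k)\otimes\Q=0$.

\stat{Problem.} Three questions are left open. Theorem 3 says nothing about $N\leq4r$ or $n=0$, where the ranges of theorem 2 might be improved. We have not determined the best constants $c_m$. We do not know the analogue of theorem 5 in positive characteristic.

\stat{Example 1.} The manifold $M=\mathbb RP^{2k}$ is neither orientable nor nilpotent. Here $M_0^{S^1}$ is the quotient of the free loop space of $S^{2k}$ by the antipodal involution. The Sullivan model of that free loop space has generators $x,y,\bar x,\bar y$, with $dy=x^2$ and $d\bar y=-2x\bar x$. Its weight one cohomology is spanned by $\bar x$ and $x\bar y+2y\bar x$, of degrees $2k-1$ and $6k-2$. The involution changes the sign of both classes. By theorem 1, the only nonzero rational homotopy group of $\aut M$ is $\Q$ in degree $4k-1$. With untwisted coefficients the weight one part would vanish, so the orientation system cannot be omitted.

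\stat{Example 2.} Let $M=\pi\backslash S^3$, where $\pi$ is a finite subgroup of $S^3$. Then $M_0^{S^1}\cong M\times\Omega S^3$, and the power maps act on the second factor. Hence $\HH_0^{(1)}(\Z)=H_1(M)\otimes H_2(\Omega S^3)=\pi^{\rm ab}$. The logarithm of theorem 1 gives an isomorphism
$$
\ker\big(\pi_1(\aut M)\to\pi\big)\otimes\Z[1/6]\cong\pi^{\rm ab}\otimes\Z[1/6].
$$
Loop homology thus detects torsion classes of self-equivalences which no rational model can see.

\begin{thebibliography}{99}

\bibitem{An} D. Anick, {\sl Hopf algebras up to homotopy}, J. Amer. Math. Soc. {\bf 2} (1989), 417--453.

\bibitem{Be} A. Beilinson, {\sl Relative continuous $K$-theory and cyclic homology}, arXiv:1312.3299.

\bibitem{BF} A. K. Bousfield and E. M. Friedlander, {\sl Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. {\bf 658}, Springer (1978), 80--130.

\bibitem{BFG} D. Burghelea, Z. Fiedorowicz and W. Gajda, {\sl Adams operations in Hochschild and cyclic homology of de Rham algebra and free loop spaces}, K-Theory {\bf 4} (1991), 269--287.

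\bibitem{CS} M. Chas and D. Sullivan, {\sl String topology}, arXiv:math/9911159.

\bibitem{Co} R. L. Cohen, {\sl A model for the free loop space of a suspension}, Lecture Notes in Math. {\bf 1286}, Springer (1987), 193--207.

\bibitem{CJ1} R. L. Cohen and J. D. S. Jones, {\sl A homotopy theoretic realization of string topology}, Math. Ann. {\bf 324} (2002), 773--798.

\bibitem{CJ2} R. L. Cohen and J. D. S. Jones, {\sl Gauge theory and string topology}, arXiv:1304.0613.

\bibitem{FT} Y. F\'elix and J.-C. Thomas, {\sl Spaces of self-equivalences and free loops spaces}, arXiv:math/0204152; published as {\sl Monoid of self-equivalences and free loop spaces}, Proc. Amer. Math. Soc. {\bf 132} (2004), 305--312.

\bibitem{GS} M. Gerstenhaber and S. D. Schack, {\sl A Hodge-type decomposition for commutative algebra cohomology}, J. Pure Appl. Algebra {\bf 48} (1987), 229--247.

\bibitem{Hi} P. J. Hilton, {\sl On the homotopy groups of the union of spheres}, J. London Math. Soc. {\bf 30} (1955), 154--172.

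\bibitem{KNWY} K. Kuribayashi, T. Naito, S. Wakatsuki and T. Yamaguchi, {\sl Cartan calculi on the free loop spaces}, arXiv:2207.05941.

\bibitem{Ma} J. P. May, {\it The geometry of iterated loop spaces}, Lecture Notes in Math. {\bf 271}, Springer (1972).

\bibitem{MS} J. P. May and J. Sigurdsson, {\it Parametrized homotopy theory}, Math. Surveys and Monographs {\bf 132}, Amer. Math. Soc. (2006).

\bibitem{Me} L. Menichi, {\sl A Batalin-Vilkovisky algebra morphism from double loop spaces to free loops}, arXiv:0908.1883.

\bibitem{MM} J. Milnor and J. C. Moore, {\sl On the structure of Hopf algebras}, Ann. of Math. {\bf 81} (1965), 211--264.

\bibitem{Mo} J. M. M\o ller, {\sl Nilpotent spaces of sections}, Trans. Amer. Math. Soc. {\bf 303} (1987), 733--741.

\bibitem{Na} T. Naito, {\sl Cartan calculus in string topology}, arXiv:2305.01286.

\bibitem{Op} J. Oprea, {\sl Decomposition theorems in rational homotopy theory}, Proc. Amer. Math. Soc. {\bf 96} (1986), 505--512.

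\bibitem{Pa} F. Patras, {\sl La d\'ecomposition en poids des alg\`ebres de Hopf}, Ann. Inst. Fourier {\bf 43} (1993), 1067--1087.

\bibitem{Se} J.-P. Serre, {\sl Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. {\bf 58} (1953), 258--294.

\end{thebibliography}
\end{document}
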